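\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\Q}{\mathsf{Q}^1}
\newcommand{\ALC}{\mathcal{ALC}^u}
\newcommand{\M}{\mathfrak M}
\newcommand{\A}{\mathfrak A}
\newcommand{\TT}{\mathfrak T}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathbb N}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Til}{\mathsf{Til}}
\newcommand{\Su}{\mathsf{Succ}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

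\begin{document}

\title[Interpolant Existence in First-Order Modal Logic]{Interpolant Existence in First-Order Modal Logic:\\ Elementary, Tower-Complete or Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard first-order modal logics with constant domains lack Craig interpolation, so it is a separate decision problem whether a given implication has an interpolant. Kurucz, Wolter and Zakharyaschev proved this problem elementary for the one-variable fragment of $\lo{S5}$ and for $\lo{S5}$ combined with the description logic $\ALC$, and decidable for the one-variable fragment of $\lo K$. We classify it for all fifteen logics of the modal cube. For one-variable fragments, it is \Tower-complete over $\lo K$, $\lo{KD}$ and $\lo T$, elementary over the six Euclidean logics, and undecidable over the other six. For combinations with $\ALC$, it is elementary over the Euclidean logics and undecidable over all the others, already at modal depth two. The latter result extends to the monodic guarded and two-variable fragments. We also prove undecidability for the one-variable fragments of multi-agent $\lo{S5}$ and of linear temporal logic. The same classification holds for the existence of explicit definitions. Finally, the existence of global interpolants is undecidable for the one-variable fragment of $\lo K$.
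\end{abstract}

\maketitle

\section{Introduction}

Decidable fragments of first-order modal logic underlie temporal and epistemic description logics and a number of specification formalisms. Their theory rests on a transfer phenomenon. If modal operators are applied only to formulas with at most one free variable (the \emph{monodic} restriction), then combining a standard decidable fragment of first-order logic with a standard modal or temporal logic typically gives a decidable validity problem~\cite{HWZ00,WZ01,GKWZ03}. Interpolation does not transfer in this way. With constant domains, Craig interpolation and Beth definability fail in all logics between $\lo K$ and $\lo{S5}$, even with one variable~\cite{Fin79,MA98}. The following tasks therefore no longer amount to validity checks:
\begin{description}
\item[\emph{interpolant existence} (IEP)] decide whether given $\varphi$ and $\psi$ admit a formula $\chi$ in their shared signature such that $\varphi\to\chi$ and $\chi\to\psi$ are valid;
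\item[\emph{explicit definition existence} (EDEP)] decide whether given $\varphi$, $\psi$ and a signature $\sigma$ admit a $\sigma$-formula $\chi$ such that $\varphi\to(\psi\leftrightarrow\chi)$ is valid.
\end{description}

Kurucz, Wolter and Zakharyaschev~\cite{KWZ25} showed that both problems are in \textsc{coN2ExpTime} for the one-variable fragment $\Q\lo{S5}$ and the modal description logic $\lo{S5}_{\ALC}$. For $\Q\lo K$ they gave a non-elementary algorithm. They asked whether that algorithm is optimal, whether the IEP is decidable for $\lo K_{\ALC}$, and whether global interpolant existence is decidable for $\Q\lo K$. They also asked what happens for $\lo{S4}$, multimodal $\lo{S5}$ and $\lo{LTL}$, and for the monodic guarded and two-variable fragments. Behind these questions is a general one: does the transfer phenomenon extend from validity to interpolant existence?

We show that it does not, and we locate the boundary for the fifteen logics of the modal cube:
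\begin{center}
\medskip
\begin{tabular}{l|c|c}
$L$ & $\Q L$ & $L_{\ALC}$\\\hline
$\lo{K5},\ \lo{KD5},\ \lo{K45},\ \lo{KD45},\ \lo{KB5},\ \lo{S5}$ & elementary & elementary\\
$\lo K,\ \lo{KD},\ \lo T$ & \Tower-complete & undecidable\\
$\lo{KB},\ \lo{KDB},\ \lo{KTB},\ \lo{K4},\ \lo{KD4},\ \lo{S4}$ & undecidable & undecidable
\end{tabular}
\medskip
\end{center}
The logics in the first line are the \emph{Euclidean} ones. Our first main result concerns the basic logic $\Q\lo K$, in which validity is only \textsc{coNExpTime}-complete~\cite{Mar99}.

\begin{thm}\label{t:tower}
The IEP and EDEP for $\Q\lo K$, $\Q\lo{KD}$ and $\Q\lo T$ are \Tower-complete.
\end{thm}

In particular, smallest interpolants in $\Q\lo K$ can be non-elementarily large. One role name suffices to destroy decidability:

\begin{thm}\label{t:alc}
Let $L$ be $\lo K$ or any other non-Euclidean logic of the cube. The IEP and EDEP for $L_{\ALC}$ are undecidable, even for inputs of modal depth two with one role name. They are also undecidable for every monodic language containing $L_{\ALC}$, such as the monodic guarded and two-variable fragments.
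\end{thm}

Nor does the restriction to one variable help for the main epistemic and temporal logics:

\begin{thm}\label{t:one}
The IEP and EDEP are undecidable for
\begin{enumerate}
\item[$(i)$] $\Q L$, where $L$ is one of $\lo{KB}$, $\lo{KDB}$, $\lo{KTB}$, $\lo{K4}$, $\lo{KD4}$, $\lo{S4}$;
\item[$(ii)$] the multi-agent logics $\Q L_n$, where $n\ge2$ and $L$ is any logic of the cube other than $\lo K$, $\lo{KD}$, $\lo T$; in particular, $\Q\lo{S5}_n$ and $\Q\lo{KD45}_n$;
\item[$(iii)$] $\Q\lo{LTL}$.
\end{enumerate}
The existence of global interpolants in $\Q\lo K$ is undecidable too.
\end{thm}

On the positive side, the elementary decidability established for $\lo{S5}$ in~\cite{KWZ25} extends to the other single-agent Euclidean logics:

\begin{thm}\label{t:euc}
For every Euclidean logic $L$ of the cube, the IEP and EDEP for $\Q L$ and $L_{\ALC}$ are in \textsc{coN4ExpTime}.
\end{thm}

All the lower bounds come from one observation. A satisfiability check asks for a \emph{single} interpretation of some auxiliary predicates that works for all elements of a model. Non-existence of an interpolant can ask for \emph{one interpretation per element}: each element is singled out in its own copy of the model, and the shared language cannot tell the copies apart. This is enough to run an induction. The copy that singles out the $n$th column of a grid verifies that the $(n+1)$st column is well formed. The number of steps depends on how the columns can be named in the shared language. With modal depth $k$ we can name a tower of exponentials of them, and in the undecidable cases infinitely many.

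\para{Related work on interpolant existence.}
The IEP is decidable for the guarded and two-variable fragments of classical logic~\cite{JW21} and for description logics with nominals~\cite{AJM23}. For hybrid modal logics, interpolants of elementary size can be computed whenever they exist~\cite{JKW26}. Undecidability is known for two-variable logic with two equivalence relations~\cite{WZ24} and for separating formulas with counting by formulas without it~\cite{KTWZ25}. For propositional $\lo{LTL}$, the IEP is decidable through first-order separation of regular languages~\cite{PZ16}; see the survey~\cite{KWZ26}. We know of no previously published lower bound for the problems above beyond those of~\cite{KWZ25} and those inherited from validity.

Several of our ingredients are borrowed. The copies above act as a bisimulation quantifier in the sense of~\cite{Fre06}. Passing a set from a world to its successors through a non-shared predicate occurs in an example in~\cite[Section~7]{KWZ25}. Nested counters go back to Stockmeyer~\cite{Sto74} and were used for products of modal logics in~\cite{GJL15}; ours use Ackermann's coding of finite sets~\cite{Ack37}. Our upper bounds adapt the two decidability proofs of~\cite{KWZ25}.

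\para{Structure.}
Section~\ref{s:prel} fixes the terminology and Section~\ref{s:tools} develops the common reduction. Theorems~\ref{t:tower} and~\ref{t:alc} are proved in Sections~\ref{s:K} and~\ref{s:alc}, Theorem~\ref{t:one} in Sections~\ref{s:one} and~\ref{s:ltl}, and Theorem~\ref{t:euc} in Section~\ref{s:euc}. Section~\ref{s:out} lists what remains open.

\section{Preliminaries}\label{s:prel}

\para{Logics.}
First-order modal formulas may contain equality, but no constants or function symbols. They are interpreted in \emph{models} $\M=(W,R,D,I)$, where $(W,R)$ is a frame, $D\ne\emptyset$ is a domain common to all worlds, and $I(w)$ is a relational structure on $D$. The set of predicate symbols in $\varphi$ is $\sig(\varphi)$, and $\varphi$ is a \emph{$\sigma$-formula} if $\sig(\varphi)\subseteq\sigma$.

We mostly work in two small monodic languages. \emph{One-variable formulas} are built from unary predicates by the Booleans, $\Diamond$ and $\exists x$. We suppress the variable, so $\exists\Diamond p$ means $\exists x\,\Diamond p(x)$. In \emph{$\ALC$-formulas} we also allow $\exists r.\xi$, for a binary predicate (\emph{role name}) $r$, meaning $\exists y\,(r(x,y)\land\xi(y))$. These are the concepts of the description logic $\ALC$ with modal operators, $\exists$ being quantification over the universal role. Both kinds of formulas are evaluated at \emph{points} $(w,d)\in W\times D$. The \emph{extension} of $\xi$ at $w$ is
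\[
\xi[w]=\{d\in D\mid \M,w,d\models\xi\}.
\]
Let $B_k(w)$ be the set of worlds reachable from $w$ in at most $k$ steps, including $w$. We write $\Box^{\le k}\xi$ for $\xi\land\Box\xi\land\dots\land\Box^k\xi$, and $\Diamond^{\le1}\xi$ for $\xi\lor\Diamond\xi$.

A logic $L$ of the \emph{modal cube} is identified with its class of frames, which is given by some combination of seriality, reflexivity, symmetry, transitivity and Euclideanness. Then $\Q L$ and $L_{\ALC}$ are our two languages interpreted over these frames. In $L_n$ there are $n$ modalities, each interpreted by an $L$-relation. Call a class of frames \emph{rich} if it contains all preorders or all reflexive symmetric frames. The nine non-Euclidean logics of the cube are rich.

\para{Interpolants and definitions.}
Interpolants and definitions are always sought in the language of the input. The EDEP reduces to the IEP by renaming: $\psi$ has a $\sigma$-definition modulo $\varphi$ iff $\varphi\land\psi$ and $\varphi'\to\psi'$ have an interpolant, where priming replaces the symbols outside $\sigma$ by fresh ones~\cite[Section~3]{KWZ25}. So we prove upper bounds only for the IEP. Our lower bounds cover both problems at once, by the following immediate observation.

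\begin{lem}\label{l:both}
Let $\varphi$, $\psi$ be sentences and $\sigma=\sig(\varphi)\cap\sig(\psi)$. Every interpolant of $\varphi$ and $\psi$ is a $\sigma$-definition of $\psi$ modulo $\psi\to\varphi$. If a world satisfying $\varphi\land\psi$ and a world satisfying $\neg\psi$ agree on all $\sigma$-sentences, then there is neither an interpolant nor such a definition.
\end{lem}

A formula $\psi$ is a \emph{global consequence} of $\varphi$ if it is true at all points of every model in which $\varphi$ is true at all points. \emph{Global interpolants} are defined with this relation in place of valid implication.

\para{Bisimulations.}
From a point $(w,d)$, a \emph{world move} leads to $(w',d)$ with $wRw'$, an \emph{element move} to any $(w,d')$, and an \emph{$r$-move} to $(w,d')$ with $r(d,d')$ true at $w$. A \emph{$\sigma$-bisimulation} is a relation between points such that related points satisfy the same unary predicates from $\sigma$, and every world move, element move or $r$-move with $r\in\sigma$ from one of them is matched by a move of the same kind from the other, leading to related points.

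\begin{fact}\label{f:crit}
Let $L$ be a logic of the cube. Formulas $\varphi$ and $\psi$ of $\Q L$ or $L_{\ALC}$ have no interpolant iff $\varphi$ and $\neg\psi$ are true at $\sig(\varphi)\cap\sig(\psi)$-bisimilar points of $L$-models.
\end{fact}

This criterion is proved in~\cite[Sections~3 and~6]{KWZ25} for the logics studied there. The proof uses only compactness and $\omega$-saturated models, so it applies to every first-order definable class of frames.

\para{Tilings.}
A \emph{tiling system} is a tuple $\TT=(T,H,V,t_0)$ with $T$ finite, $H,V\subseteq T^2$ and $t_0\in T$. It \emph{tiles the $m$-square} if there is $\tau\colon\{0,\dots,m-1\}^2\to T$ such that $\tau(0,0)=t_0$, $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(i,j),\tau(i,j+1))\in V$ wherever these are defined. Tilings of the \emph{quadrant} $\N^2$ are defined likewise. We use the standard simulation of computations by tilings~\cite{BGG97,vEB97}.

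\begin{fact}\label{f:til}
There is a constant $\kappa$ such that, from a deterministic Turing machine and an input $x$, one can compute in polynomial time a tiling system $\TT$ with the following properties. If the machine runs forever on $x$, then $\TT$ tiles the quadrant. If it halts within $n>|x|$ steps, then $\TT$ does not tile the $\kappa n$-square.
\end{fact}

Put $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. The class \Tower{} consists of the problems decidable in time $\tow(e(n))$ for some elementary function $e$. Hardness refers to elementary many-one reductions, and \Tower-hard problems are not elementary~\cite{Sch16}.

\section{Main Notions and Tools}\label{s:tools}

\subsection{One expansion per element}

A \emph{specification} is a triple $(\sigma,\alpha,\theta)$ of the following form, in either of our two languages. The signature $\sigma$ contains a unary predicate $z$, and $\alpha$ is a sentence with $\sig(\alpha)=\sigma$. The formula $\theta$ is $h\land\Theta$, for a sentence $\Theta$ and a predicate $h\notin\sigma$. The symbols of $\theta$ outside $\sigma$ are unary and are called \emph{hidden}. We say that the specification is
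\begin{itemize}
\item[--] \emph{refuted} over a class $\C$ of frames if there is a $\sigma$-formula $\delta$, in the language of the specification, such that $\theta\to\delta$ and $\alpha\to\exists(\neg z\land\neg\delta)$ are valid over $\C$;
\item[--] \emph{realised} if there is a countable $\sigma$-model $\A=(W_0,W_0\times W_0,Y,I)$ with an element $*\in Y$, $Y\neq\{*\}$, such that $\alpha$ is true and $z[u]=\{*\}$ at all $u\in W_0$, and every $e\in Y\setminus\{*\}$ has an expansion $\A_e$ of $\A$ by hidden predicates with $\A_e,u,e\models\theta$ for all $u\in W_0$.
\end{itemize}

We turn a specification into an instance of the IEP. Take fresh predicates $p,s,o$ and put $S=\exists s$. Let $\xi^S$ result from $\xi$ by replacing each $\Diamond\eta$ with $\Diamond(S\land\eta)$. At a world satisfying $S$, the formula $\xi^S$ says that $\xi$ holds in the submodel of all $S$-worlds. Set
\begin{align}
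\varphi&=\forall(\neg p\to\blacksquare o)\land\blacklozenge\big(S\land\alpha^S\land\forall(o\to z)\big),\label{e:phi}\\
\psi&=\exists\big(p\land\blacklozenge(S\land\alpha^S\land\neg z\land\neg\theta^S)\big).\label{e:psi}
\end{align}
Here $\blacklozenge$ and $\blacksquare$ are just $\Diamond$ and $\Box$, except in the multi-agent case, where they belong to a second agent. The shared signature is $\sigma^+=\sigma\cup\{p,s\}$.

\begin{lem}\label{l:ref}
Suppose the specification is refuted over a class $\C$ closed under subframes. Then $\varphi$ and $\psi$ have an interpolant, in the language of the specification, over any class of frames whose $\Diamond$-relations are in $\C$.
\end{lem}

\begin{proof}
Let $\delta$ witness the refutation, and put
\[
\chi=\exists\big(p\land\blacklozenge(S\land\alpha^S\land\neg z\land\neg\delta^S)\big).
\]
Then $\chi\to\psi$ is valid because $\theta\to\delta$ is. Suppose $\varphi$ is true at $v$, and let $w$ be the successor provided by its second conjunct. As $\alpha^S$ is true at $w$, some $(w,d)$ satisfies $\neg z\land\neg\delta^S$, and so $\neg o$. By the first conjunct, $(v,d)$ satisfies $p$. Thus $\chi$ is true at $v$.
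\end{proof}

\begin{lem}\label{l:real}
Suppose the specification is realised. Then there are models $\M_1$, $\M_2$ with a world $\rho_0$ such that $\M_1,\rho_0\models\varphi\land\psi$, $\M_2,\rho_0\models\neg\psi$, and the two agree at $\rho_0$ on all monodic $\sigma^+$-sentences. Their frames can be chosen to be \textup{(a)}~preorders, or \textup{(b)}~reflexive and symmetric, or \textup{(c)}~bimodal, with equivalence relations for $\blacklozenge$ and $\Diamond$.
\end{lem}

\begin{proof}
Both models have the domain $\Delta=\Delta_0\cup\Delta_1$, where $\Delta_0$ and $\Delta_1$ are disjoint and countably infinite. Call a map on $\Delta$ \emph{full} if every member of its codomain has infinitely many preimages. Let $P$ be the set of full maps $\Delta\to\{0,1\}$, called \emph{roots}, and let $\rho_0$ be the characteristic function of $\Delta_1$. Let $F_1$ be the set of full maps $\Delta\to Y$, and $F_2$ the set of those that are constant on $\Delta_1$.

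The worlds of $\M_i$ are $P\cup(F_i\times W_0)$. At a root $\rho$, the extension of $p$ is $\rho^{-1}(1)$, and the other symbols of $\sigma^+$ are empty. At $(f,u)$, the predicate $p$ is empty, $s$ is true of all elements, and each symbol of $\sigma$ is the preimage under $f$ of its interpretation in $\A$ at $u$. Put
\[
E=P\times(F_i\times W_0),\qquad
Q=\{((f,u),(f,u'))\mid f\in F_i,\ u,u'\in W_0\}\cup\{(\rho,\rho)\mid\rho\in P\}.
\]
The accessibility relation is $E\cup Q$ in case (a) and $E\cup E^{-1}\cup Q$ in case (b). In case (c), $\blacklozenge$ is interpreted by the universal relation and $\Diamond$ by $Q$. In every case, the $S$-worlds with their $\Diamond$-relation form the disjoint clusters $\{f\}\times W_0$. Our two languages have no equality, so a formula $\xi^S$ with $\sig(\xi)\subseteq\sigma$ is true at $((f,u),d)$ iff $\A,u,f(d)\models\xi$.

In $\M_1$, let $o$ have the extension $\Delta_0$ at all worlds, and let the hidden predicates be empty. Some $f\in F_1$ maps $\Delta_0$ to $*$ and $\Delta_1$ onto $Y\setminus\{*\}$. Any world $(f,u)$ then witnesses both $\varphi$ and $\psi$ at $\rho_0$.

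In $\M_2$, interpret the hidden predicates on $\{f\}\times W_0$ by their preimages from $\A_e$, where $e$ is the value of $f$ on $\Delta_1$. Here $\A_*$ is any one of the given expansions. If $d\in\Delta_1$, then $((f,u),d)$ satisfies $z$ when $e=*$, and $\theta^S$ otherwise. So $\psi$ is false at $\rho_0$.

It remains to compare the models. Define the \emph{type} of $(\rho,d)$ to be $\rho(d)$, and that of $((f,u),d)$ to be $(u,f(d))$. We need two properties.

First, the set of types reached from a point by world moves depends only on its type, and not on the model. Indeed, for all $d\in\Delta$ and $y\in Y$, some $f\in F_2\subseteq F_1$ has $f(d)=y$. So $E$ leads from any root point to all types $(u,y)$. The relation $E^{-1}$ leads from any non-root point to both types $0$ and $1$. The relation $Q$ preserves the types $0$ and $1$, and leads from $(u,y)$ to all $(u',y)$. The universal relation leads to all types.

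Second, suppose $(w,d)$ and $(w',d')$ have the same type. By fullness, there is a bijection $\iota$ of $\Delta$ with $\iota(d)=d'$ such that $(w,c)$ and $(w',\iota(c))$ have the same type for all $c$. Any such type-preserving bijection is an isomorphism between the $\sigma^+$-structures at $w$ and $w'$.

By induction on a monodic $\sigma^+$-formula $\xi$, we show that $w\models\xi(\bar d)$ iff $w'\models\xi(\iota\bar d)$, for all worlds $w,w'$ of either model and all type-preserving $\iota$. Only the modal step needs an argument. Let $w\models\Diamond\eta(d)$ be witnessed by $v$, where $d$ is arbitrary if $\eta$ is a sentence. By the first property, $w'$ has a successor $v'$ such that $(v',\iota d)$ and $(v,d)$ have the same type. By the second property and the induction hypothesis, $v'\models\eta(\iota d)$. The converse and the case of $\blacklozenge$ are the same. Now take $w=w'=\rho_0$ and the identity map.
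\end{proof}

\begin{exa}
Let $\alpha=\exists(\neg z\land a)\land\exists(\neg z\land\neg a)$ and $\theta=h\land(\forall(h\to a)\lor\forall(h\to\neg a))$. No interpretation of $h$ makes $\theta$ true of all non-$z$ elements of a world satisfying $\alpha$, and so $\varphi\to\psi$ is valid. But the specification is realised: take $Y=\{0,1,*\}$, let $a$ be $\{0\}$, and let $h$ be $\{e\}$ in $\A_e$. Hence $\varphi$ and $\psi$ have no interpolant in $\Q\lo K$. \hfill$\dashv$
\end{exa}

\subsection{Building a grid}\label{s:grid}

Fix a tiling system $\TT$ and regard its tiles as unary predicates. The columns of our grid will be disjoint sets $X_0,X_1,\dots$ of elements, and its rows will be worlds. Row $j$ displays its address through two predicates: $a$ has the extension $X_j$, and $l$ has the extension $X_{<j}=X_0\cup\dots\cup X_{j-1}$. For $k\ge1$, we define three sentences:
\begin{align*}
\St_k(\xi)={}&\Box^{\le k-1}\forall\big((\xi\to\Box\xi)\land(\neg\xi\to\Box\neg\xi)\big),\\[2pt]
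\Cl_k(\xi,\eta)={}&\St_k(\xi)\land\St_k(\eta)\land\exists(\xi\land\neg z)\land\neg\exists(\xi\land\eta)\land\Diamond\exists(a\land\xi)\\
&\land\Box^{\le k}\big(\exists(a\land\xi)\to\forall((a\leftrightarrow\xi)\land(l\leftrightarrow\eta))\big),\\[2pt]
\Til(\xi,\xi')={}&\bigwedge_{(t,t')\notin H}\neg\Diamond\big(\exists(\xi\land t)\land\exists(\xi'\land t')\big)\\
&\land\bigwedge_{(t,t')\notin V}\neg\exists\big(\Diamond(t\land\exists(a\land\xi))\land\Diamond(t'\land\exists(a\land\xi'))\big).
\end{align*}
The sentence $\St_k(\xi)$ is true at $w$ iff $\xi$ has the same extension throughout $B_k(w)$. Intuitively, $\Cl_k(\xi,\eta)$ says that $\xi$ is a column and $\eta$ is the union of the earlier ones. Its truth at $w$ depends on $\xi$ and $\eta$ only through their extensions on $B_k(w)$, and it implies $\Cl_j(\xi,\eta)$ for $1\le j\le k$. Likewise, $\Til(\xi,\xi')$ depends only on the extensions of $\xi$ and $\xi'$ on $B_1(w)$.

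A \emph{naming scheme} of \emph{length} $N\le\omega$ consists of
\begin{itemize}
\item[--] a signature $\sigma\supseteq T\cup\{z,a,l\}$ and $\sigma$-formulas $C_n$, for $n<N$, which name the columns;
\item[--] numbers $k\ge k_0\ge k_1\ge\dots\ge1$, with one $k_n$ for each $n<N$;
\item[--] a sentence $\Su$, which may use hidden predicates.
\end{itemize}
With hidden $h$, $h'$ and $g$, the scheme determines the specification
\begin{align*}
\alpha&=\Cl_{k_0}(C_0,\bot)\land\Box\forall\bigvee_{t\in T}t\land\Box\forall\big(C_0\land\exists(a\land C_0)\to t_0\big),\\
\theta&=h\land\Theta,\qquad \Theta=\Cl_k(h,g)\land\Cl_k(h',g\lor h)\land\Til(h,h')\land\Su,
\end{align*}
where $\alpha$ is padded with tautologies so that $\sig(\alpha)=\sigma$. The hidden predicates stand for the current column, the next column, and the earlier columns. Define $\sigma$-sentences $G_n$, for $n<N$, by
\[
G_0=\alpha,\qquad G_{n+1}=G_n\land\Cl_{k_{n+1}}(C_{n+1},C_0\lor\dots\lor C_n)\land\Til(C_n,C_{n+1}).
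\]
If $G_n$ is true at $w$, we write $X_i=C_i[w]$ for $i\le n$. The following then hold for all $i\le n$:
\begin{enumerate}
\item[\textbf{(g1)}] $X_i$ is disjoint from $X_{<i}$ and contains an element outside $z[w]$; moreover, $C_i[u]=X_i$ for all $u\in B_{k_i}(w)$;
\item[\textbf{(g2)}] if $u\in B_{k_i}(w)$ and $a[u]$ meets $X_i$, then $a[u]=X_i$ and $l[u]=X_{<i}$;
\item[\textbf{(g3)}] $w$ has a successor $u_i$ with $a[u_i]=X_i$.
\end{enumerate}
Call the scheme \emph{correct} over $\C$ if the following holds in all models based on $\C$, whenever $n+1<N$:
\begin{enumerate}
\item[\textbf{(c)}] if $G_n\land\Theta$ is true at $w$, $h[w]=X_n$ and $g[w]=X_{<n}$, then $h'[v]=C_{n+1}[v]$ for all $v\in B_{k_{n+1}}(w)$.
\end{enumerate}

\begin{lem}\label{l:grid}
If the scheme is correct over $\C$ and $\TT$ does not tile the $m$-square, for some finite $m\le N$, then the specification is refuted over $\C$.
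\end{lem}

\begin{proof}
Let $\delta=\bigwedge_{n<m-1}(G_n\land C_n\to G_{n+1})$.

To see that $\theta\to\delta$ is valid, suppose that $(w,e)$ satisfies $\theta\land G_n\land C_n$. Then $e\in X_n=a[u_n]$ and $e\in h[w]=h[u_n]$. So $\Cl_k(h,g)$ gives $h[u_n]=a[u_n]$ and $g[u_n]=l[u_n]$. By (g2), $h[w]=X_n$ and $g[w]=X_{<n}$. Using (g1) and (c), we see that $h$, $h'$ and $g\lor h$ have the same extensions on $B_{k_{n+1}}(w)$ as $C_n$, $C_{n+1}$ and $C_0\lor\dots\lor C_n$, respectively. Hence the conjuncts $\Cl_k(h',g\lor h)$ and $\Til(h,h')$ of $\Theta$ yield $G_{n+1}$ at $w$.

Now suppose that $\alpha\land\forall(z\lor\delta)$ is true at $w$. If $G_n$ is true at $w$ and $n<m-1$, then by (g1) some element of $X_n$ satisfies $\delta$, so $G_{n+1}$ is true at $w$. Thus $G_{m-1}$ is true at $w$. Choose $d_i\in X_i$ for $i<m$, and let $\tau(i,j)$ be a tile true at $(u_j,d_i)$. By $\alpha$, this is possible with $\tau(0,0)=t_0$. The first half of $\Til(C_i,C_{i+1})$, applied to $u_j$, gives $(\tau(i,j),\tau(i+1,j))\in H$. The second half of $\Til(C_j,C_{j+1})$, applied to $d_i$, gives $(\tau(i,j),\tau(i,j+1))\in V$. So $\TT$ tiles the $m$-square, a contradiction.
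\end{proof}

For the opposite direction, let $\tau$ be a tiling of the quadrant. The \emph{standard model} $\A$ has the worlds $\N$, the universal accessibility relation, and the domain $\N\cup\{*\}$. The element $*$ is a twin of $0$: it is the only element satisfying $z$, and it behaves exactly like $0$ with respect to all other symbols. We omit it from the notation. At a world $u$, put
\[
a[u]=\{u\},\qquad l[u]=\{0,\dots,u-1\},\qquad t[u]=\{d\mid\tau(d,u)=t\}\quad(t\in T).
\]
In $\A_e$, for $e\in\N$, the predicates $h$, $h'$ and $g$ have the extensions $\{e\}$, $\{e+1\}$ and $\{0,\dots,e-1\}$ at all worlds. The conjuncts of $\alpha$ and $\theta$ can now be read off directly, which gives:

\begin{lem}\label{l:std}
Suppose $\TT$ tiles the quadrant, and the remaining symbols can be interpreted so that $C_0$ defines $\{0\}$ and $\Su$ is true, at all worlds of every $\A_e$. Then the specification is realised.
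\end{lem}

\section{The IEP and EDEP in $\Q\lo K$ are Tower-Complete}\label{s:K}

\subsection{Upper bound}

For $\lo K$, the following argument is that of~\cite[Section~7]{KWZ25}. We repeat it to cover $\lo{KD}$ and $\lo T$. Let $L$ be one of the three logics, let $\sigma=\sig(\varphi)\cap\sig(\psi)$, and let $n$ bound the modal depths of $\varphi$ and $\psi$.

A conjunction \emph{decides} a set of formulas if it consists of one of $\xi$, $\neg\xi$ for each member $\xi$ of the set. Start with $\Gamma_{-1}=\emptyset$. Let $\Lambda_j$ comprise the conjunctions that decide $\sigma\cup\{\Diamond\gamma\mid\gamma\in\Gamma_{j-1}\}$. Let $\Gamma_j$ comprise the formulas $\lambda\land\mu$ where $\lambda\in\Lambda_j$ and $\mu$ decides $\{\exists\lambda'\mid\lambda'\in\Lambda_j\}$. Every point satisfies exactly one formula in $\Gamma_j$. Write $\equiv_j$ for satisfying the same one. Points related by $\equiv_j$ agree on $\sigma$, can match element moves within $\equiv_j$, and, for $j>0$, can match world moves within $\equiv_{j-1}$.

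\begin{lem}
The formulas $\varphi$ and $\psi$ have an interpolant in $\Q L$ iff there is no $\gamma\in\Gamma_n$ such that both $\gamma\land\varphi$ and $\gamma\land\neg\psi$ are satisfiable in $L$-models.
\end{lem}

\begin{proof}
If there is no such $\gamma$, then the disjunction of those $\gamma\in\Gamma_n$ that are consistent with $\varphi$ is an interpolant. Otherwise, take $\equiv_n$-related points of $L$-models that satisfy $\varphi$ and $\neg\psi$. Unravel both frames into trees and cut them at depth $n$. Relate two points at depth $j$ if their originals are $\equiv_{n-j}$-related. This is a $\sigma$-bisimulation.

For $\lo{KD}$, add loops at depth $n$. For $\lo T$, add loops everywhere. The results are $L$-models, and the relation is still a bisimulation because related points have equal depth. By induction, a formula of modal depth at most $n-j$ has the same value at a point of depth $j$ as at its original; for $\lo T$, this uses the reflexivity of the original frame. So $\varphi$ and $\neg\psi$ hold at bisimilar points, and there is no interpolant.
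\end{proof}

Satisfiability in $\Q\lo K$ is in \textsc{NExpTime}~\cite{Mar99}. Satisfiability in $\Q\lo{KD}$ reduces to it by adding the conjunct $\Box^{\le n}\Diamond\top$, and in $\Q\lo T$ by replacing $\Diamond$ with $\Diamond^{\le1}$. The set $\Gamma_n$ can be listed in time $\tow(O(n+|\sigma|))$. So the IEP is in \Tower.

\subsection{Lower bound}

Write $i\in n$ if bit $i$ of the binary expansion of $n$ is $1$. Define $\rk(0)=0$ and $\rk(n)=1+\max\{\rk(i)\mid i\in n\}$ for $n>0$. By induction on $j$, we have $\rk(n)\le j$ iff $n<\tow(j)$. In particular, $\rk$ is monotone.

For $k\ge2$, the \emph{binary scheme of depth $k$} has the length $N=\tow(k-1)$, the numbers $k_n=k-\rk(n)$, and one extra predicate $b\in\sigma$. Row $i$ uses $b$ to display bit $i$ of every column:
\[
C_n=\Box\Big(b\leftrightarrow\bigvee_{i\in n}\exists(a\land C_i)\Big).
\]
In particular, $C_0$ is equivalent to $\Box\neg b$. The other names can be huge, but they do not occur in $\alpha$ or $\theta$.

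The sentence $\Su$ describes binary increment. It uses two more hidden predicates: $q$ marks the position of the lowest zero bit of the current column, and $g'$ marks the positions below it. Put
\[
\beta=\exists(b\land h),\qquad \nu=\exists(a\land q)\lor\big(\beta\land\neg\exists(a\land g')\big).
\]
These sentences express the bit before and after the increment. Let $\Su$ be the conjunction of
\begin{align}
&\Cl_k(q,g')\land\forall(q\to g\lor h),\label{e:s1}\\
&\Box\big(\exists(a\land q)\to\neg\beta\big)\land\Box\big(\exists(a\land g')\to\beta\big),\label{e:s2}\\
&\Box^{\le k-1}\forall\big(h'\leftrightarrow\Box(b\leftrightarrow\nu)\big).\label{e:s3}
\end{align}

\begin{lem}\label{l:bin}
The binary scheme is correct over all frames. If $\TT$ tiles the quadrant, then its specification is realised.
\end{lem}

\begin{proof}
Assume the hypotheses of (c). We first identify $q$. By~\eqref{e:s1}, $q[w]$ is a non-empty subset of $X_0\cup\dots\cup X_n$, and $w$ has a successor $u$ with $a[u]=q[w]$ and $l[u]=g'[w]$. By (g2), $q[w]=X_i$ and $g'[w]=X_{<i}$, for some $i\le n$.

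We have $h[w]=C_n[w]\ne\emptyset$. So the definition of $C_n$, together with (g1), shows that $\beta$ is true at $u_j$ iff $j\in n$, for all $j\le n$. By~\eqref{e:s2}, $i\notin n$, while $j\in n$ for all $j<i$. Hence the bits of $n+1$ are obtained from those of $n$ by removing $0,\dots,i-1$ and adding $i$.

Let $J=\{j\mid j\in n\}\cup\{i\}$. Every $j\in J$ satisfies $j\le n$ and $\rk(j)<\rk(n+1)$, so $k_j\ge k_{n+1}+1$. Take $v\in B_{k_{n+1}}(w)$ and any successor $u$ of $v$. Then $u\in B_{k_j}(w)\subseteq B_k(w)$ for all $j\in J$. Therefore $h$, $q$ and $g'$ have the same extensions at $u$ as at $w$. Also $C_j[u]=X_j$ for $j\in J$, and by (g1) and (g2) the set $a[u]$ meets at most one of these $X_j$.

Since $h[u]=X_n=C_n[v]$ is non-empty, $\beta$ is true at $u$ iff $a[u]$ meets $X_j$ for some $j\in n$. It follows that $\nu$ is true at $u$ iff $a[u]$ meets $X_j$ for some $j\in n+1$, that is, iff $\bigvee_{j\in n+1}\exists(a\land C_j)$ is true at $u$. This holds for all successors $u$ of $v$. As $k_{n+1}\le k-1$, we can apply~\eqref{e:s3} at $v$ and obtain $h'[v]=C_{n+1}[v]$.

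In the standard model, put $b[u]=\{d\mid u\in d\}$. Then $C_0$ defines $\{0\}$. In $\A_e$, let $i\le e$ be the least number with $i\notin e$, and interpret $q$ by $\{i\}$ and $g'$ by $\{0,\dots,i-1\}$. Then $\beta$ is true at $u$ iff $u\in e$, and $\nu$ is true at $u$ iff $u\in e+1$. So \eqref{e:s1}--\eqref{e:s3} hold, and Lemma~\ref{l:std} applies.
\end{proof}

\begin{thm}\label{t:hard}
Over any rich class of frames, the IEP and EDEP are \Tower-hard for the one-variable language, and for every monodic language containing it.
\end{thm}

\begin{proof}
Given a problem in \Tower, take a deterministic machine that halts within $\tow(e(|x|))$ steps on each positive instance $x$, with $e$ elementary, and runs forever on each negative one. Let $\TT$ be given by Fact~\ref{f:til}. We can choose $k$, elementary in $|x|$, such that $\TT$ does not tile the $\tow(k-1)$-square if $x$ is positive. Let $\varphi$ and $\psi$ be the formulas \eqref{e:phi} and \eqref{e:psi} for the binary scheme of depth $k$. Their size is polynomial in $k$ and the size of $\TT$.

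If $x$ is positive, they have a one-variable interpolant by Lemmas~\ref{l:bin}, \ref{l:grid} and~\ref{l:ref}. If $x$ is negative, $\TT$ tiles the quadrant, and Lemmas~\ref{l:bin} and~\ref{l:real} exclude every monodic interpolant. Lemma~\ref{l:both} gives the same reduction for the EDEP.
\end{proof}

This completes the proof of Theorem~\ref{t:tower}.

\begin{cor}
No elementary function bounds the size of a smallest interpolant in $\Q\lo K$, $\Q\lo{KD}$ or $\Q\lo T$ in terms of the size of the implication.
\end{cor}

\begin{proof}
Otherwise, trying all candidates up to the bound would decide the IEP in elementary time.
\end{proof}

In~\cite[Section~7]{KWZ25}, it is left open whether the depth-restricted bisimulation quantifier $\exists^{\sim\sigma,k}\varphi$ is always equivalent to a formula of elementary size. For suitable $k$, that formula is shown there to be an interpolant whenever one exists. So the answer is negative.

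\section{The Modal Description Logic $\lo K_{\ALC}$}\label{s:alc}

The binary scheme runs out because its names consume modal depth. With a role name $r\in\sigma$, columns can be named inside a single world.

\begin{proof}[Proof of Theorem~\ref{t:alc}]
Take the scheme with $N=\omega$, $k=k_n=1$ and
\[
C_0=\neg\exists r.\top,\qquad C_{n+1}=\exists r.C_n,\qquad \Su=\Box^{\le1}\forall(h'\leftrightarrow\exists r.h).
\]
Under the hypotheses of (c), $h$ and $C_n$ have the same extension throughout $B_1(w)$. By $\Su$, so do $h'$ and $C_{n+1}$. Thus the scheme is correct over all frames. In the standard model, interpret $r$ by $\{(d+1,d)\mid d\in\N\}$ at every world. Then Lemma~\ref{l:std} applies.

Let $\TT$ be given by Fact~\ref{f:til} for a machine and an input. If the machine halts, then $\varphi$ and $\psi$ have an $\ALC$-interpolant by Lemmas~\ref{l:grid} and~\ref{l:ref}. If it does not, then Lemma~\ref{l:real} excludes every monodic interpolant over any rich class of frames. By Lemma~\ref{l:both}, the halting problem reduces to both the IEP and the EDEP. Finally, $\alpha$ and $\theta$ have modal depth one, so $\varphi$ and $\psi$ have modal depth two.
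\end{proof}

\section{Undecidable One-Variable Fragments}\label{s:one}

Here we prove Theorem~\ref{t:one} except for $(iii)$. Each time, we construct from $\TT$ an instance that is positive if $\TT$ fails to tile some square, and negative if $\TT$ tiles the quadrant. Undecidability then follows from Fact~\ref{f:til} and Lemma~\ref{l:both}.

\subsection{Symmetric frames}

Over symmetric frames, a formula true at a world cannot control distant worlds. We therefore use names that return to a nearby world where the previous name is already known to be stable. Take an extra predicate $a'\in\sigma$, and let $N=\omega$, $k=3$, $k_n=1$ and
\begin{gather*}
C_0=\neg\Diamond a',\qquad C_{n+1}=\Diamond^{\le1}\big(\St_1(C_n)\land\Diamond(a'\land\exists(a\land C_n))\big),\\
\Su=\Box^{\le2}\forall\big(h'\leftrightarrow\Diamond(a'\land\exists(a\land h))\big).
\end{gather*}

\begin{lem}\label{l:sym}
This scheme is correct over symmetric frames. If $\TT$ tiles the quadrant, then its specification is realised.
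\end{lem}

\begin{proof}
Assume the hypotheses of (c), and let $v\in B_1(w)$. Some $u\in B_1(v)$ satisfies $\St_1(C_n)$: by symmetry, $w$ is one. Consider any such $u$. By symmetry again, $v\in B_1(u)$, so $C_n$ has the extension $C_n[v]=X_n$ throughout $B_1(u)$. The same is true of $h$, because $B_1(u)\subseteq B_3(w)$. By $\Su$, the extension of $\Diamond(a'\land\exists(a\land C_n))$ at $u$ is therefore $h'[u]$, which equals $h'[v]$. As this holds for every such $u$, we get $C_{n+1}[v]=h'[v]$.

In the standard model, put $a'[u]=\{u+1\}$ and apply Lemma~\ref{l:std}.
\end{proof}

Symmetry is preserved in subframes. So Lemmas~\ref{l:grid}, \ref{l:ref} and~\ref{l:real}(b) give undecidability for $\lo{KB}$, $\lo{KDB}$ and $\lo{KTB}$.

\subsection{Transitive frames and several agents}

Let $\alpha_k$, $\theta_k$, $\varphi_k$ and $\psi_k$ be the formulas for the binary scheme of depth $k$. Inspecting them, and writing $\Box^{\le k}$ as $\Box^{\le k-1}\Box^{\le1}$, we find that
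\begin{equation}\label{e:form}
\alpha_k\ \text{ is equivalent to }\ \alpha'\land\Box^{\le k-1}\alpha'',\qquad
\theta_k\ \text{ is equivalent to }\ \theta'\land\Box^{\le k-1}\theta'',
\end{equation}
where $\alpha'$, $\theta'$ and the sentences $\alpha''$, $\theta''$ do not depend on $k$.

In a transitive or Euclidean frame, $B_j(w)=B_2(w)$ for all $j\ge2$. Over these frames, the specifications of all depths $k\ge3$ are therefore equivalent. If $\TT$ fails to tile some square, then the specification of some large depth is refuted, and so the one of depth $3$ is refuted too. If $\TT$ tiles the quadrant, it is realised. Both frame conditions are preserved in subframes. Now Lemmas~\ref{l:ref} and~\ref{l:real}(a) give undecidability for $\lo{K4}$, $\lo{KD4}$ and $\lo{S4}$, which proves $(i)$.

For $(ii)$, let $\blacklozenge$ and $\Diamond$ belong to the first two agents. The frames of $L$ are all transitive, all Euclidean, or all symmetric. Use the binary scheme of depth $3$ in the first two cases, and the scheme of Lemma~\ref{l:sym} in the third. Then apply Lemmas~\ref{l:ref} and~\ref{l:real}(c), interpreting any further agents by the identity relation. Equivalence relations are frames for every logic of the cube, so $(ii)$ follows.

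\subsection{Global interpolants}

Using~\eqref{e:form}, consider in $\Q\lo K$ the formulas
\[
\Phi=\big(S\to(\alpha''\land\theta'')^S\big)\land(S\lor\neg\psi_2),\qquad \Psi=S\lor\neg\varphi_2.
\]
Their shared signature is $\sigma^+$. If $S\to(\alpha'')^S$ is true everywhere in a model, then $\varphi_2$ and $\varphi_k$ are equivalent in that model, for all $k\ge2$. If $S\to(\theta'')^S$ is true everywhere as well, then so are $\psi_2$ and $\psi_k$.

Suppose $\TT$ fails to tile some square. Then $\varphi_k$ and $\psi_k$ have an interpolant $\chi$ for some $k$, and we may take $\chi$ to be a sentence. By the previous paragraph,
\[
\big(S\to(\alpha'')^S\big)\land(S\lor\neg\chi)
\]
is a global consequence of $\Phi$ and has $\Psi$ as a global consequence.

Suppose $\TT$ tiles the quadrant. Take the models from Lemma~\ref{l:real}(a) for depth $2$, and delete all roots except $\rho_0$. No remaining world sees a deleted one, so truth at the remaining worlds is unchanged. Now $\Phi$ is true everywhere in $\M_2$, while $\Psi$ is false at $\rho_0$ in $\M_1$. Every point of $\M_1$ has the same type as some point of $\M_2$, and so satisfies the same $\sigma^+$-formulas. Hence a $\sigma^+$-formula true everywhere in $\M_2$ is true everywhere in $\M_1$. There is no global interpolant.

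\section{First-Order Temporal Logic $\Q\lo{LTL}$}\label{s:ltl}

The logic $\Q\lo{LTL}$ is the one-variable language over $(\N,<)$ with the strict until operator $\U$. As usual, $\bigcirc\xi=\bot\U\xi$, $\mathsf F\xi=\top\U\xi$ and $\mathsf G\xi=\neg\mathsf F\neg\xi$. Validity is decidable~\cite{HWZ00}. In linear time, the copies of Lemma~\ref{l:real} must follow one another, so each has to be finite. We therefore use tiling systems $(T,H,V)$ without an initial tile, and the following theorem.

\begin{fact}[\cite{GK72}; see also~\cite{BGG97}]\label{f:gk}
No decidable set contains all tiling systems that tile some torus $\mathbb Z_N\times\mathbb Z_N$ and none that fails to tile some finite square.
\end{fact}

Let $\sigma=T\cup\{s,z,a\}$ and $S=\exists s$. The \emph{block} of an instant consists of that instant and the following ones, up to but excluding the next instant that satisfies $S$. The formulas
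\[
\Diamond_b\xi=\xi\lor\big(\neg S\U(\neg S\land\xi)\big),\qquad\Box_b\xi=\neg\Diamond_b\neg\xi
\]
quantify over this block. The instants of a block will be the rows of a torus, and column $i$ will consist of the elements satisfying $a$ at the $i$th instant. Put
\begin{align*}
\alpha={}&\forall(z\to\Box_bz)\land\Box_b\exists(a\land\neg z)\land\Box_b\forall\bigvee_{t\in T}t\\
&\land\bigwedge_{(t,t')\notin V}\neg\exists\Big(\Diamond_b\big(t\land\bigcirc(\neg S\land t')\big)\lor\big(t'\land\Diamond_b(t\land\bigcirc S)\big)\Big),\\
\nu={}&\Diamond_b\big(\exists(a\land h)\land\bigcirc(\neg S\land a)\big)\lor\big(a\land\Diamond_b(\exists(a\land h)\land\bigcirc S)\big),\\
\theta={}&\Box_bh\land\forall(\nu\to\Box_bh')\land\bigwedge_{(t,t')\notin H}\neg\Diamond_b\big(\exists(h\land t)\land\exists(h'\land t')\big),\\
\varphi={}&\forall(\neg p\to\mathsf Go)\land\mathsf F\big(S\land\alpha\land\forall(o\to z)\big),\\
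\psi={}&\exists\big(p\land\mathsf F(S\land\alpha\land\neg z\land\neg\theta)\big).
\end{align*}

\begin{lem}\label{l:ltl1}
If $(T,H,V)$ does not tile the $m$-square, then $\varphi$ and $\psi$ have an interpolant.
\end{lem}

\begin{proof}
Number the instants of the current block $0,1,\dots$, and let $\ell\le\omega$ be its length. Put $i^+=i+1$ if $i+1<\ell$, and $i^+=0$ otherwise. Let $\delta$ express the following property of an element $d$, for all $i,j<\min(\ell,m)$: if $d$ satisfies $a$ at instant $i$ and a tile $t$ at instant $j$, and some $d'$ satisfies $a$ at instant $i^+$ and a tile $t'$ at instant $j$, then $(t,t')\in H$. Since $m$ is fixed, $\delta$ can be written as a $\sigma$-formula using $\bigcirc$.

If $d$ satisfies $\theta$, then it satisfies $h$ throughout the block. Any $d'$ as above satisfies $\nu$ at instant $0$, and so satisfies $h'$ throughout the block. The last conjunct of $\theta$ then gives $(t,t')\in H$. Thus $\theta\to\delta$ is valid.

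Suppose $\alpha\land\forall(z\lor\delta)$ is true at instant $0$. Choose $d_i$ satisfying $a\land\neg z$ at instant $i$. By $\alpha$, it satisfies $\neg z$ at instant $0$, and hence $\delta$. Let $\tau(i,j)$ be a tile true of $d_i$ at instant $j$. Then $\alpha$ gives the vertical constraints and $\delta$ the horizontal ones. So $\tau$ tiles the $m$-square if $\ell>m$, and the $\ell\times\ell$ torus otherwise. Both are impossible. Hence $\alpha\to\exists(\neg z\land\neg\delta)$ is valid. As in Lemma~\ref{l:ref}, $\exists(p\land\mathsf F(S\land\alpha\land\neg z\land\neg\delta))$ is an interpolant.
\end{proof}

\begin{lem}\label{l:ltl2}
Suppose $\tau$ tiles the torus $\mathbb Z_N\times\mathbb Z_N$. For every $(\sigma\cup\{p\})$-sentence $\chi$, there are models of $\varphi\land\psi$ and of $\neg\psi$ that agree on $\chi$.
\end{lem}

\begin{proof}
Let $Y=\mathbb Z_N\cup\{*\}$. Put $\bar e=e$ for $e\in\mathbb Z_N$, and $\bar *=0$. Each non-empty set $D\subseteq\{0,1\}\times Y^\omega$ is the domain of a model $\M(D)$, defined as follows. At time $0$, the element $(\pi,y)$ satisfies $p$ if $\pi=1$, and nothing from $\sigma$. At time $1+iN+j$, with $j<N$, it satisfies the tile $\tau(\bar y_i,j)$; it satisfies $s$ iff $j=0$, $a$ iff $\bar y_i=j$, and $z$ iff $y_i=*$. It satisfies no other symbols from $\sigma\cup\{p\}$. So the letter $y_i$ determines its behaviour in the $i$th block.

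Introduce propositional variables for `the time is $0$' and, for each $j<N$, `the time has the form $1+iN+j$'. An \emph{instance} of a subformula of $\chi$ is obtained by replacing each of its maximal subformulas $\exists\eta$ by a disjunction of these variables. There are finitely many instances, and they are propositional $\lo{LTL}$-formulas. For each $j$, the truth of an instance for $(\pi,y)$ at time $1+iN+j$ is a first-order property of the suffix $y_iy_{i+1}\cdots$, independent of $i$ and $D$. For each $\pi$, its truth at time $0$ is a first-order property of $y$. Let $m\ge2$ bound the quantifier ranks of all these properties, and let $\equiv$ be first-order equivalence of words over $Y$ up to rank $m$.

The relation $\equiv$ is compatible with concatenation, and $Y^*/{\equiv}$ is a finite aperiodic monoid~\cite{PP04}. Choose a non-empty word $\gamma$ whose class lies in the minimal ideal of this monoid. The classes of the words $\gamma u\gamma$ form a group containing the class of $\gamma$. By aperiodicity, this group is trivial:
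\begin{equation}\label{e:abs}
\gamma u\gamma\equiv\gamma\quad\text{for all }u\in Y^*.
\end{equation}
Let $n_0$ be such that every finite word is equivalent to one of length at most $n_0$. Put $\lambda=n_0+2|\gamma|$ and $Z=Y^*\gamma^\omega$, and note that $Z$ is closed under taking suffixes. Define
\begin{align*}
D_1&=\{(0,y)\mid y\in Z,\ y_\lambda=*\}\cup\{(1,y)\mid y\in\gamma Z\},\\
D_2&=\{(0,y)\mid y\in Z\}\cup\{(1,\gamma^\omega)\}.
\end{align*}
We claim that the following hold for both $D=D_1$ and $D=D_2$:
\begin{enumerate}
\item[\textbf{(d1)}] for each $i$, the suffixes $y_iy_{i+1}\cdots$ with $(\pi,y)\in D$ represent exactly the $\equiv$-classes of words in $Z$;
\item[\textbf{(d2)}] the words $y$ with $(0,y)\in D$ represent exactly these classes, and all $y$ with $(1,y)\in D$ are equivalent to $\gamma^\omega$.
\end{enumerate}
This is clear for $D_2$. For $D_1$ and $i\ge|\gamma|$, the elements with $\pi=1$ provide all words in $Z$ as suffixes. Let $i<|\gamma|$. Every word in $Z$ is equivalent to some $u\gamma^\omega$ with $|u|\le n_0$. By~\eqref{e:abs}, it is also equivalent to $u\gamma\,{*}^{\lambda}\gamma^\omega$. This word has the letter $*$ at position $\lambda-i$, so it is the required suffix of an element with $\pi=0$. The case $i=0$, together with~\eqref{e:abs}, gives (d2).

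By induction, every subformula of $\chi$ has an instance that is equivalent to it at all points of both $\M(D_1)$ and $\M(D_2)$. The only non-trivial case is $\exists\eta$. By the induction hypothesis and (d1), its truth at time $1+iN+j$ depends on $j$ alone, and not on $i$ or the model. By (d2), its truth at time $0$ is the same in both models. In particular, the two models agree on the sentence $\chi$ at time $0$.

It remains to interpret the other symbols. By (d1) and $m\ge2$, every letter of $Y$ occurs in every block, so $\alpha$ is true at all times $1+iN$. In $\M(D_1)$, let $o$ always hold of the elements with $\pi=0$ and of no others, and let $h$ and $h'$ be empty. Then block $\lambda$ witnesses both $\varphi$ and $\psi$ at time $0$. In $\M(D_2)$, let $e$ be the letter of $\gamma^\omega$ at position $i$. Throughout the $i$th block, let $h$ hold of the elements with $\bar y_i=\bar e$, and $h'$ of those with $\bar y_i=\bar e+1$ in $\mathbb Z_N$. Then the only $p$-element $(1,\gamma^\omega)$ satisfies $\theta$ at all times $1+iN$. So $\psi$ is false at time $0$.
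\end{proof}

If $\chi$ is an interpolant, or a definition of $\psi$ modulo $\psi\to\varphi$, then so is the sentence $\exists\chi$. Lemma~\ref{l:ltl2} therefore excludes both when the system tiles a torus, while Lemma~\ref{l:ltl1} provides both when it fails to tile some square. Fact~\ref{f:gk} now gives Theorem~\ref{t:one}\,$(iii)$.

\section{Deciding the IEP and EDEP over Euclidean Frames}\label{s:euc}

In a Euclidean frame, a world cannot see two different clusters, so the construction of Lemma~\ref{l:real} is unavailable. We show that bisimilar models can then be compressed. The method is the mosaic construction of~\cite[Sections~4 and~6]{KWZ25}, with one more layer for the root. We treat $L_{\ALC}$; for $\Q L$, ignore the roles.

\begin{thm}\label{t:small}
Let $L$ be a Euclidean logic of the cube. If $\varphi$ and $\neg\psi$ are true at $\sigma$-bisimilar points of $L$-models, where $\sigma=\sig(\varphi)\cap\sig(\psi)$, then these models can be chosen of at most fourfold exponential size.
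\end{thm}

Theorem~\ref{t:euc} follows by Fact~\ref{f:crit}, since truth and bisimilarity in finite models can be checked in polynomial time.

\begin{proof}
Let $\M_1$ and $\M_2$ be disjoint witnessing models, each generated by the world of its distinguished point, which we call the \emph{root}. The worlds reachable from the root in one or more steps form a cluster, on which $R$ is universal. By bisimilarity, either both clusters are empty or neither is.

For $\lo{KB5}$ and $\lo{S5}$, a non-empty cluster contains the root. In that case, ignore everything said about roots below. For the other four logics, if the root lies in the cluster, we replace it as the root by a new copy outside the cluster that sees the whole cluster. This preserves the frame conditions, truth and bisimilarity. If the clusters are empty, ignore everything said about clusters.

\smallskip
\emph{Equivalences.} Let $\sim$ be $\sigma$-bisimilarity on the cluster points of the two models together. For cluster worlds and for elements, put $w\sim w'$ and $d\sim d'$ if $(w,d)\sim(w',d')$ holds for some choice of the other two components. If $w\sim w'$, then every point of $w$ is bisimilar to a point of $w'$. If $d\sim d'$, then every cluster point over $d$ is bisimilar to a cluster point over $d'$. So these are equivalence relations. Put $d\approx d'$ if the root points over $d$ and $d'$ are $\sigma$-bisimilar. Then $\approx$ refines $\sim$. If the clusters are empty, take $\sim$ to be $\approx$.

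\smallskip
\emph{Colours.} For a function $c$ and an equivalence $\simeq$ on its domain, put
\[
c^{\simeq}(x)=\big(c(x),\{c(x')\mid x'\simeq x\}\big).
\]
Below, `subformula' means a subformula of $\varphi$ or $\psi$.
\begin{itemize}
\item[--] For a cluster world $w$, let $c(w)$ record its model, whether the root sees it, and the subformulas $\exists\xi$ true at it. Its \emph{colour} is $\col(w)=c^\sim(w)$.
\item[--] For an element $d$, let $c(d)$ record its model, the subformulas true of it at the root, and the subformulas $\Diamond\xi$ true of it in the cluster. Its colour is $\col(d)=(c^\approx)^\sim(d)$. This is also the colour of the root point over $d$.
\item[--] For a cluster point, let $c(w,d)$ record $\col(w)$, $\col(d)$ and the subformulas true at $(w,d)$. Its colour is $\col(w,d)=c^\sim(w,d)$.
\end{itemize}
The number of colours is at most fourfold exponential. Two colours are \emph{$\simeq$-linked} if they are the colours of some $\simeq$-equivalent objects. For $\sim$ on all three kinds of objects, and for $\approx$ on elements, we have:
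\begin{enumerate}
\item[\textbf{(l)}] if $A$ is $\simeq$-linked to $A'$, then every object of colour $A$ is $\simeq$-equivalent to an object of colour $A'$.
\end{enumerate}
Indeed, linked values of $c^\simeq$ have the same second component, and this component contains the first component of each. This proves (l) for $\sim$. For $\approx$, apply the same argument to $c^\approx$, and note that $\approx$-equivalent elements also agree on the second component of $(c^\approx)^\sim$.

\smallskip
\emph{The new models.} Let $n$ be the number of colours. For each world colour $A$ and element colour $B$ from the same model, choose a map $F_{A,B}$ from $\mathbb Z_n$ onto the set of colours of the points $(w,d)$ with $\col(w)=A$ and $\col(d)=B$. The model $\M_i'$ has a root, a cluster of worlds $(A,x)$, and elements $(B,y)$. Here $A$ and $B$ range over the colours from $\M_i$, and $x,y\in\mathbb Z_n$. The root sees $(A,x)$ iff $A$ says so. This is an $L$-frame.

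Give the point $((A,x),(B,y))$ the colour $F_{A,B}(x+y)$, and the root point over $(B,y)$ the colour $B$. Unary predicates hold as recorded in the colours. Two points of the same world are joined by a role $r$ iff some points of $\M_i$ with these colours are joined by $r$. Fixing either $x$ or $y$ leaves $F_{A,B}(x+y)$ surjective. Therefore:
\begin{enumerate}
\item[\textbf{(m1)}] if an old point of colour $P$ has a move to a point of colour $P'$, then every new point of colour $P$ has a move of the same kind to a point of colour $P'$.
\end{enumerate}
Conversely, by construction:
\begin{enumerate}
\item[\textbf{(m2)}] if a new point of colour $P$ has a role move, or any move from the root, to a point of colour $P'$, then some old point of colour $P$ has a move of the same kind to a point of colour $P'$.
\end{enumerate}
The remaining moves lie within the cluster. Element moves preserve the world colour, and world moves preserve the element colour.

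By induction, a subformula is true at a new point iff it is recorded in the colour of that point. For existential subformulas, (m1) provides the witnesses. The converse follows from (m2), or else from the fact that world colours record the subformulas $\exists\xi$ and element colours record the subformulas $\Diamond\xi$ true in the cluster.

\smallskip
\emph{The bisimulation.} Relate new cluster points with $\sim$-linked colours, and new root points with $\approx$-linked colours. Related points agree on the unary predicates in $\sigma$. Let two related points have colours $P$ and $Q$, and let the first move to a point of colour $P'$ by a world move, an element move or an $r$-move with $r\in\sigma$.

If (m2) applies, take a corresponding old move. By (l), its source is bisimilar to an old point of colour $Q$. That point has a matching move to a point whose colour $Q'$ is linked to $P'$. By (m1), the second new point has such a move too.

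Suppose the move is an element move within the cluster. The world colours $A$ of $P$ and $A'$ of $Q$ are linked. Take an old point $(w,d)$ of colour $P'$, so that $\col(w)=A$. By (l), there is $w'\sim w$ of colour $A'$, and hence a point $(w',d')\sim(w,d)$. Its colour is linked to $P'$ and occurs in every new world $(A',x)$. This gives the matching move. World moves within the cluster are handled in the same way, with element colours in place of world colours.

The relation is symmetric, so it is a $\sigma$-bisimulation. Any new points with the colours of the two distinguished points are related, and they satisfy $\varphi$ and $\neg\psi$, respectively.
\end{proof}

\section{Outlook}\label{s:out}

Among the logics of the modal cube, interpolant existence is elementary exactly in the Euclidean case, and for $\lo{S5}$ a second agent already makes it undecidable. Wherever validity is decidable and the IEP is not, as in $\lo K_{\ALC}$, $\Q\lo{S5}_2$ and $\Q\lo{LTL}$, no computable function bounds the size of smallest interpolants. The following questions are not settled here:
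\begin{itemize}
\item[--] What is the exact complexity over the Euclidean logics? The bound in Theorem~\ref{t:euc} is unlikely to be optimal, and~\cite{KWZ25} gives a better one for $\lo{S5}$.
\item[--] Is the IEP decidable for the monodic guarded and two-variable fragments over $\lo{S5}$?
\item[--] What happens with expanding domains? The proof of Lemma~\ref{l:ref} traces every element of a successor world back to its predecessor, and so depends on constant domains.
\item[--] Is the IEP decidable for $\lo K_{\mathcal{ALC}}$, without the universal role?
\end{itemize}

\end{document}
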